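\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent\emph{Proof.} }{\hfill$\square$\medskip}
\begin{document}

\title{Delocalization transition of the selective interface model:\\
tails of the pseudo-critical temperatures and a lower bound on $T_c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pseudo-critical temperatures $T_c(i,L)$ of a random heteropolymer at a selective interface have been fitted numerically by a generalized Gumbel law. We determine the tails of their distribution rigorously, for Gaussian charges of mean $q_0$ and variance $\Delta^2$. Below $T_c$ the tail is exponentially small in $L$. Above $T_c$ it is a power law: up to the annealed temperature $\Delta^2/q_0$, the fraction of samples with $T_c(i,L)>T$ is of exact order $L^{-3\kappa(T)/2}\ln L$, where $\kappa(T)$ is the threshold for the growth of the moments of the partition function. At $T_c$ this fraction is $L^{-1+o(1)}$, whatever $q_0$ and $\Delta$. We also obtain the tail of the free energy distribution. Finally, we prove that $T_c>0.765\,\Delta^2/q_0$ at weak coupling. The best previous bound on this universal constant is below $0.74$.
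\end{abstract}
\maketitle

\section{Introduction}

A chain of hydrophobic and hydrophilic monomers near an oil--water interface can gain energy by crossing the interface often, at some cost in entropy. A directed model of this competition was introduced in \cite{GHLO}. When one species dominates, the chain is localized below a temperature $T_c$ and escapes into one solvent above it \cite{BdH}. The transition is at least of second order \cite{GT}. For Gaussian charges one has $\frac23T_a\le T_c\le T_a$, where $T_a=\Delta^2/q_0$ is the annealed critical temperature \cite{BdH,BG}; the lower value comes from the rare-event analysis of \cite{Mon}.

As $q_0/\Delta\to0$, the ratio $T_c/T_a$ tends to a universal constant $K_c$, called the critical slope \cite{BdH,CG}. Simulations give $K_c\simeq0.82$--$0.84$ \cite{CGG,MG}. Toninelli proved $K_c<1$ \cite{Ton}. Following \cite{BGLT}, Bolthausen, den Hollander and Opoku proved $K_c>2/3$ \cite{BdHO}. Their lower bound, to our knowledge the best available, is the root of an integral equation. This root is smaller than $0.74$ (Appendix \ref{appB}).

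Monthus and Garel \cite{MG} studied the transition through the finite size scaling theory of \cite{AH,WD}. They attached a pseudo-critical temperature $T_c(i,L)$ to each sample $(i)$ of length $L$. Their data follow the form
\begin{equation}\label{fit}
T_c(i,L)\simeq T_c^{av}(L)+x\,\Delta T_c(L),\qquad
\Delta T_c(L)\propto L^{-0.26},\qquad
T_c-T_c^{av}(L)\propto(\ln L/L)^{0.26},
\end{equation}
where $x$ has an asymmetric, generalized Gumbel distribution. They fitted the free energy with the same family. We know of no published rigorous description of the distribution of $T_c(i,L)$.

We prove three results. Theorem \ref{T1} gives both tails of $T_c(i,L)$. It establishes the asymmetry in a strong form, power law against exponential, and shows that neither tail is that of (\ref{fit}). Theorem \ref{T2} gives the tail of the free energy up to constant factors. Theorem \ref{T3} shows that $K_c\ge0.765$.

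The proofs use the rare-stretch strategy of \cite{Mon,BG} and the fractional moment criterion of \cite{DGLT}. The closest earlier work on tails is that of Junk and Lacoin \cite{JL}, who proved power-law tails for directed polymers in a bulk random medium. As they do, we stop the partition function when it first exceeds a given level. For pinning models, summability of the partition functions inside the delocalized phase is due to Mourrat \cite{Mou}. Theorem \ref{T3} rests on an extension of a Gaussian convexity property of Chen \cite{Chen}, which we use to bound the moment of order $2/3$ by means of the first two moments.

Section \ref{model} defines the model. Sections \ref{pseudo} and \ref{free} treat the pseudo-critical temperatures and the free energy, and Section \ref{weak} the critical temperature. Two explicit computations are placed in the Appendices.

\section{Model and notations}\label{model}

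\subsection{Definition of the model}

The chain is a simple random walk $S$ with $L=2n+1$ monomers and $S_0=S_{2n}=0$; its law is $\mathbf P$. As in \cite{MG}, every second monomer is charged. The charges $q_1,q_2,\dots$ are independent Gaussians of mean $q_0>0$ and variance $\Delta^2$, with law $\PP$. Let $\chi_j=\one\{S_{2j-1}<0\}$. The partition function, divided by that of the delocalized chain, is
\begin{equation}
Z_n=\mathbf E\Big[\exp\Big(-\frac2T\sum_{j\le n}q_j\chi_j\Big);\,S_{2n}=0\Big].
\end{equation}
With standard Gaussians $g_j$ we may write
\begin{equation}
-\frac{2q_j}{T}=b\,g_j-\frac{\mu b^2}{2},\qquad b=\frac{2\Delta}{T},\qquad \mu=\frac{T}{T_a}.
\end{equation}

The limit $f(T)=\lim n^{-1}\ln Z_n=\sup_n n^{-1}\E\ln Z_n$ exists almost surely. It is positive for $T<T_c$ and zero for $T\ge T_c$ \cite{Gia}.

The positive constants $c,C$ may depend on the parameters of the model and on the exponents in use, but never on $n$ or on a level $u$. We write $A\asymp B$ for $cB\le A\le CB$.

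\subsection{Decomposition into loops}

Let $K(l)\asymp l^{-3/2}$ be the probability that the first return of $S$ to $0$ occurs at time $2l$, so that $\sum_lK(l)=1$. Put $X_n=-(2/T)\sum_{j\le n}q_j$. A loop between contacts $x<y$ has weight
\begin{equation}
w(x,y)=K(y-x)\,\xi(x,y),\qquad \xi(x,y)=\tfrac12\big(1+e^{X_y-X_x}\big),
\end{equation}
where the two terms correspond to the upper and the lower solvent. Let $Z_{x,y}$ be the sum of $\prod_k w(x_{k-1},x_k)$ over all increasing sequences of contacts from $x$ to $y$, with $Z_{x,x}=1$. Then $Z_n=Z_{0,n}$ and $Z_{x,z}\ge Z_{x,y}Z_{y,z}$. Disjoint intervals give independent variables, and the joint law is invariant under reversal of the chain. Moreover
\begin{equation}\label{xi}
\E e^{\gamma X_l}=e^{-\gamma(\mu-\gamma)b^2l/2},\qquad\hbox{so that}\quad \E\xi^\gamma\le2\quad\hbox{for }0<\gamma\le\mu .
\end{equation}
We shall often use $(\sum t_k)^\gamma\le\sum t_k^\gamma$ for $\gamma\le1$.

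\subsection{The exponent $\kappa(T)$}

The moments $a_n(\gamma)=\E Z_n^\gamma$ are supermultiplicative in $n$. They are therefore either all at most $1$, or unbounded. Define
\begin{equation}
\kappa=\kappa(T)=\sup\{\gamma\ge0:\ a_n(\gamma)\le1\ \hbox{for all }n\}.
\end{equation}
By Jensen's inequality and continuity in $\gamma$, one has $\gamma>\kappa$ if and only if $a_n(\gamma)>1$ for some $n$. Jensen's inequality also shows that $\kappa>0$ implies $f=0$.

\begin{lemma}\label{L1}
The ratio $\kappa(T)/T$ is nondecreasing. If $\mu<1$, then $\kappa<\mu$. If $\mu\ge1$, then $\kappa=\mu$, and $a_n(\gamma)\le Cn^{-3\gamma/2}$ for $1\le\gamma<\mu$.
\end{lemma}

\begin{proof}
H\"older's inequality gives $Z_n(T/\theta)\le Z_n(T)^\theta$ for $0<\theta<1$, which proves the first claim. Keeping only one lower loop and using (\ref{xi}) gives $\kappa\le\mu$.

Let $\mu<1$. By concavity, $Z_n^\mu$ is at least the sum over contacts of $\prod K\xi^\mu$. By strict concavity, $\E\xi^\mu>\frac12(1+\E e^{\mu X_l})=1$. So $a_n(\mu)$ dominates a renewal function whose kernel has mass larger than $1$, and $\kappa<\mu$.

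Let $1\le\gamma\le\mu$. Minkowski's inequality gives $a_n(\gamma)^{1/\gamma}\le\sum_k\tilde K^{*k}(n)$, where $\tilde K(l)=\frac12K(l)(1+e^{-(\mu-\gamma)b^2l/2})$. This is at most $1$, so $\kappa=\mu$. If $\gamma<\mu$, then $\tilde K$ has mass $\rho<1$. One of the $k$ loops has length at least $n/k$, so $\tilde K^{*k}(n)\le Ck^{5/2}\rho^{k-1}n^{-3/2}$. Summing over $k$ gives the last claim.
\end{proof}

\section{Distribution of pseudo-critical temperatures}\label{pseudo}

\subsection{Definition of $T_c(i,L)$ and tails of its distribution}

Following \cite{MG}, $T_c(i,L)$ is the temperature at which $Z_n=1$; we set it to $0$ if there is none. The function $\ln Z_n$ is convex in $1/T$ and negative at $1/T=0$. Hence this temperature is unique, and
\begin{equation}\label{equiv}
T_c(i,L)>T\iff Z_n(T)>1 .
\end{equation}

\begin{theorem}\label{T1}
Fix any $q_0,\Delta>0$ and let $L\to\infty$.

(a) For $0<T<T_c$, one has $e^{-CL}\le\PP(T_c(i,L)<T)\le e^{-cL}$.

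(b) For $T\ge T_c$,
\[
\PP(T_c(i,L)>T)=L^{-3\kappa(T)/2+o(1)} .
\]
The exponent $3\kappa(T)/2$ equals $1$ at $T_c$, exceeds $1$ above $T_c$, and equals $3T/(2T_a)$ for $T\ge T_a$.

(c) For $T_c<T<T_a$,
\[
\PP(T_c(i,L)>T)\asymp L^{-3\kappa(T)/2}\ln L .
\]
\end{theorem}

By the Borel--Cantelli lemma, $T_c(i,L)\to T_c$ almost surely along a growing chain.

Suppose that the variable $x$ in (\ref{fit}) has a limit law that is unbounded above, as a Gumbel law is. Since $\PP(T_c(i,L)>T_c)\to0$, the ratio $[T_c-T_c^{av}(L)]/\Delta T_c(L)$ must then diverge. So the shift and the width cannot be of the same order, as they are at a conventional random critical point \cite{AH,WD}.

The logarithm in (\ref{fit}) does allow such a divergence, and the fit was only meant to cover a few standard deviations. The theorem shows that it cannot be extended to the tails:
\begin{center}
\begin{tabular}{l|c|c}
event & Gumbel form (\ref{fit}) & Theorem \ref{T1}\\ \hline
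$T_c(i,L)<T$, for $T<T_c$ & $\exp(-e^{cL^{0.26}})$ & between $e^{-CL}$ and $e^{-cL}$\\
$T_c(i,L)>T_c$ & $\exp(-c(\ln L)^{0.26})$ & $L^{-1+o(1)}$\\
$T_c(i,L)>T$, for $T>T_c$ & $\exp(-cL^{0.26})$ & $L^{-3\kappa/2+o(1)}$
\end{tabular}
\end{center}

Parts (a) and (b) are proved in this Section, and part (c) in the next.

\subsection{Rare stretches}

For $u\ge1$, let $\sigma=\sigma_u$ be the first $x$ with $Z_x>u$, and let $p(u)=\PP(\sigma_u<\infty)$.

\begin{lemma}\label{L2}
(i) $p(u)\le u^{-\kappa}$.

(ii) Let $\gamma>\kappa$. For each $u\ge1$ there is a length $\ell(u)\le C\ln(2u)$ such that $\PP(Z_{\ell(u)}>u)\ge cu^{-\gamma}$.

(iii) If $T\ge T_c$, then $\kappa\ge2/3$.
\end{lemma}

\begin{proof}
(i) Restart the chain at $\sigma$, and repeat this $k$ times. With probability at least $\PP(\sigma\le N)^k$, some $n\le kN$ has $Z_n>u^k$. Hence
\[
[u^\kappa\,\PP(\sigma\le N)]^k\le\sum_{1\le n\le kN}a_n(\kappa)\le kN .
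\]
Let $k\to\infty$, then $N\to\infty$.

(ii) Choose $\gamma'\in(\kappa,\gamma)$ and $l$ with $a_l(\gamma')>1$. We have $\ln Z_{kl}\ge Y_1+\dots+Y_k$, where the $Y_j$ are independent copies of $\ln Z_l$. Tilt the law of each $Y_j$ by $e^{\gamma'Y_j}/a_l(\gamma')$. By convexity of $\ln a_l(\cdot)$, the tilted mean $\bar y$ is positive. Take
\[
k=\big\lceil(\gamma+\gamma')\ln u/(2\gamma'\bar y)\big\rceil .
\]
For large $u$, the sum lies in $(\ln u,(\gamma/\gamma')\ln u]$ with tilted probability at least $1/2$. Undoing the tilt, this event has probability at least $u^{-\gamma}/2$. Bounded $u$ is covered by changing the constants.

(iii) Suppose that $\kappa<\gamma<2/3$. Cut the chain into blocks of length $\ell=\ell(u)$. Call a block good if its partition function exceeds $u$; this has probability $\pi\ge cu^{-\gamma}$. Join successive good blocks by single upper loops. The law of large numbers and Jensen's inequality give
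\[
f\ge\frac\pi\ell\Big[\ln u-\frac32\ln\frac\ell\pi-C\Big],
\]
which is positive for large $u$. So $T<T_c$.
\end{proof}

The next estimate is the key to the upper bounds. The partition function cannot stay for long just under a level, because a rare stretch would carry it across.

\begin{lemma}\label{L3}
For $r>\kappa$ and $u\ge1$,
\begin{equation}\label{key}
\E\sum_{x<\sigma_u}Z_x^r\le Cu^rp(u).
\end{equation}
Consequently $R_r=\sum_{x\ge0}Z_x^r$ satisfies $\PP(R_r>u^r)\le Cu^{-\kappa}$.
\end{lemma}

\begin{proof}
Fix $\gamma\in(\kappa,r)$. For $k\ge0$, let $N_k$ count the $x<\sigma$ with $2^{-k-1}u<Z_x\le2^{-k}u$, and put $\ell_k=\ell(2^{k+1})$.

The event $Z_{x,x+\ell_k}>2^{k+1}$ is independent of the charges up to $x$. If $x$ is counted in $N_k$, this event forces $x<\sigma\le x+\ell_k$. Summing over $x$,
\[
c\,2^{-\gamma(k+1)}\,\E N_k\le\sum_x\PP(x<\sigma\le x+\ell_k)\le\ell_k\,p(u).
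\]
Multiply the resulting bound on $\E N_k$ by $(2^{-k}u)^r$ and sum over $k$. As $\ell_k\le C(k+1)$, this gives (\ref{key}).

Finally, $\PP(R_r>u^r)\le p(u)+u^{-r}\,\E\sum_{x<\sigma}Z_x^r$, and Lemma \ref{L2}(i) applies.
\end{proof}

\subsection{Decay of the moments}

\begin{lemma}\label{L4}
Let $T_c\le T\le T_a$ and $0<\delta<1/10$. For every $\gamma<\kappa$ close enough to $\kappa$, the following hold for all $n\ge1$.

(i) $\sum_{x\le n}a_x(\gamma)\le Cn^\delta$.

(ii) Let $\ell=\lfloor n^{1-4\delta}\rfloor$, and let $\hat Z_x$ be the part of $Z_x$ due to paths with no loop longer than $\ell$. Then $\E\hat Z_x^\gamma\le Ce^{-cn^\delta}$ for $x\ge n/3$.

(iii) $a_n(\gamma)\le Cn^{-3\gamma/2+8\delta}$.
\end{lemma}

\begin{proof}
Here $2/3\le\kappa\le1$. Take $\gamma<\kappa<r$ with $1-\gamma/r\le\delta$. H\"older's inequality gives
\[
\sum_{x\le n}Z_x^\gamma\le(n+1)^{1-\gamma/r}R_r^{\gamma/r},
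\]
and $\E R_r^{\gamma/r}<\infty$ by Lemma \ref{L3}. This proves (i).

For (ii) we may assume that $n$ is large. Let $N=\lceil\ell^{1+3\delta}\rceil\le2n^{1-\delta}$. The interval $[1,N]$ contains at least $\lfloor\ell^{3\delta}\rfloor$ disjoint windows of $\ell$ consecutive integers. Since $N^\delta=o(\ell^{3\delta})$, part (i) provides a window $J$ with $\sum_{y\in J}a_y(\gamma)\le1/2$.

For $x\ge N$, every path counted in $\hat Z_x$ has a contact in $J$. Therefore
\[
\E\hat Z_x^\gamma\le\tfrac12\max_{y\in J}\E\hat Z_{x-y}^\gamma .
\]
All these moments are at most $1$, so by induction $\E\hat Z_x^\gamma\le2^{-\lfloor x/N\rfloor}$. This proves (ii).

A path not counted in $\hat Z_n$ has a loop $(x,y)$ longer than $\ell$. By (\ref{xi}), (i) and (ii),
\[
a_n(\gamma)\le\E\hat Z_n^\gamma+C\ell^{-3\gamma/2}\sum_{x,y\le n}a_x(\gamma)\,a_{n-y}(\gamma)\le Cn^{-3\gamma/2+8\delta}.
\]
\end{proof}

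\subsection{Proof of Theorem \ref{T1}(a) and (b)}

\emph{Below $T_c$.} The function $\ln Z_n$ is $b\sqrt n$-Lipschitz in $(g_j)$, and its mean is $nf+o(n)$ with $f>0$. Gaussian concentration gives the upper bound in (a). If all the charges are positive, then $T_c(i,L)=0$, which gives the lower bound.

\emph{At and above $T_c$.} By (\ref{equiv}), the probability in (b) is at most $a_n(\gamma)$. The upper bound follows from Lemma \ref{L4}(iii) if $T\le T_a$, and from Lemma \ref{L1} if $T>T_a$.

For the lower bound, use $Z_n\ge\frac12K(n-\ell)Z_\ell$ with $\ell=\ell(Cn^{3/2})$. By Lemma \ref{L2}(ii), $\PP(Z_n>1)\ge cn^{-3\gamma/2}$ for every $\gamma>\kappa$.

\emph{The exponent at $T_c$.} We know that $\kappa(T_c)\ge2/3$. Suppose the inequality is strict. By Lemma \ref{L4}(iii), there is $\gamma\in(2/3,\kappa)$ with $\sum_xa_x(\gamma)<\infty$. As in \cite{DGLT}, consider
\[
\rho_k=\sum_{x<k\le y}a_x(\gamma)\,\E w(x,y)^\gamma\le C\sum_{x<k}a_x(\gamma)\,(k-x)^{1-3\gamma/2}.
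\]
This tends to $0$, so we can fix $k$ with $\rho_k<1$. Since $\gamma<\mu$, the quantity $\rho_k$ is continuous in $T$, and it remains below $1$ slightly under $T_c$.

Splitting each path at the loop with $x<k\le y$ gives $a_n(\gamma)\le\rho_k\max_{j<n}a_j(\gamma)$ for $n\ge k$. So $a_n(\gamma)$ is bounded and $f=0$ slightly under $T_c$, a contradiction.

Thus $\kappa(T_c)=2/3$. The remaining claims in (b) follow from Lemma \ref{L1}.

\section{Free energy distribution}\label{free}

\subsection{The delocalized phase}

Throughout this Section $T_c<T<T_a$, so that
\begin{equation}
2/3<\kappa<\mu<1 .
\end{equation}
As in \cite{MG}, write the free energy difference as $-T\ln Z_n=\frac32T\ln n+v_i$.

\begin{theorem}\label{T2}
For large $n$, uniformly in $2\le u\le n^{3/2}$,
\[
\PP(v_i<-T\ln u)=\PP(n^{3/2}Z_n>u)\asymp u^{-\kappa}\ln u .
\]
\end{theorem}

The tail of $v_i$ is thus $|v|e^{-\kappa|v|/T}$, where a generalized Gumbel law has a pure exponential. The prefactor arises because the gain can be shared between the two ends of the chain. The choice $u=n^{3/2}$ gives Theorem \ref{T1}(c).

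\subsection{Contribution of one end of the chain}

\begin{lemma}\label{L5}
$p(u)\ge cu^{-\kappa}$ for all $u\ge1$.
\end{lemma}

\begin{proof}
Choose $\theta>0$ with $\kappa-\theta>2/3$. Then choose $r\in(\kappa,\mu)$ so close to $\kappa$ that $\theta r/(r-\kappa)>4/3$. For $\kappa\le\gamma<r$, set
\[
B_\gamma=\E\sum_{x<\sigma\le y}\big(Z_xw(x,y)\big)^\gamma ,
\]
where the sum is empty if $\sigma=\infty$.

Write each term as $(Z_x\xi)^\gamma K^{\gamma-\theta}\cdot K^\theta$, and apply H\"older's inequality to the expectation and the sum together. Since $K\le1$,
\[
B_\gamma\le\Big(\E\sum_{x<\sigma}\sum_{y>x}Z_x^r\,\xi(x,y)^rK(y-x)^{\kappa-\theta}\Big)^{\gamma/r}
\Big(p(u)\sum_l l\,K(l)^{\theta r/(r-\kappa)}\Big)^{1-\gamma/r}.
\]
Both series in $K$ converge. The variable $\xi(x,y)$ is independent of $Z_x\one\{x<\sigma\}$. So (\ref{xi}) and (\ref{key}) give
\[
B_\gamma\le C_0\,u^\gamma p(u),
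\]
with $C_0$ independent of both $u$ and $\gamma\in[\kappa,r)$.

Suppose that $C_0u^\kappa p(u)<1$ for some $u$. Then $B_\gamma<1$ for some $\gamma>\kappa$. Split the paths at the loop that reaches or crosses $\sigma$:
\[
Z_n=Z_n\one\{n<\sigma\}+\sum_{x<\sigma\le y\le n}Z_x\,w(x,y)\,Z_{y,n}.
\]
The event $\{x<\sigma\le y\}$ depends only on the charges up to $y$. Hence $a_n(\gamma)\le u^\gamma+B_\gamma\max_{j<n}a_j(\gamma)$. So $a_n(\gamma)$ is bounded, which contradicts $\gamma>\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Since $\kappa>2/3$, we can choose $\delta$ and $\gamma$ as in Lemma \ref{L4} so that
\begin{equation}\label{choice}
\tfrac32(\kappa-\gamma)\le\delta,\qquad 1-\tfrac32\gamma+16\delta<0 .
\end{equation}

\emph{Lower bound.} Let $M=\max_{x\le n/3}Z_x$ and $M'=\max_{x\le n/3}Z_{n-x,n}$. These variables are independent, have the same law, and are at least $1$. Joining the two optimal pieces by an upper loop gives $n^{3/2}Z_n\ge c_0MM'$ for some $c_0\le1$.

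For $1\le s\le n^{3/2}/c_0$ and $n$ large, Lemmas \ref{L4}(iii) and \ref{L5} and the choice (\ref{choice}) give
\[
\PP(M>s)\ge p(s)-s^{-\gamma}\sum_{x>n/3}a_x(\gamma)\ge cs^{-\kappa}.
\]
With $v=u/c_0$, conditioning on $M$ yields
\[
\PP(MM'>v)\ge cv^{-\kappa}\,\E\min(M,v)^\kappa\ge c'v^{-\kappa}\ln v .
\]

\emph{Upper bound.} Write $Z_n=Z'+Z''$, where $Z'$ collects the paths with an upper loop of length at least $n/3$. For large $n$, such a loop covers one of the three points $z=\lfloor jn/4\rfloor$, $j=1,2,3$. Hence
\[
n^{3/2}Z'\le C\sum_z\Big(\sum_{x\le z}Z_x\Big)\Big(\sum_{y\ge z}Z_{y,n}\Big).
\]
For each $z$ the two factors are independent, and each is stochastically smaller than $R_1$. By Lemma \ref{L3}, a product of two independent copies of $R_1$ exceeds $v\ge1$ with probability at most
\[
Cv^{-\kappa}\,\E\min(R_1,v)^\kappa\le C'v^{-\kappa}\ln(2v).
\]
This gives the required bound for $Z'$.

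Let $\ell=\lfloor n^{1-4\delta}\rfloor$. Every path in $Z''$ belongs to one of three classes, whose moments of order $\gamma$ we bound separately.
\begin{itemize}
\item There is a lower loop of length at least $n/3$. By (\ref{xi}), the moment is at most $Cn^2e^{-cn}$.
\item All loops are shorter than $n/3$, and at most one is longer than $\ell$. Then an end piece of length at least $n/3$ has no loop longer than $\ell$. By Lemma \ref{L4}(ii), the moment is at most $Cn^2e^{-cn^\delta}$.
\item Two loops are longer than $\ell$. Sum over the length of the first of these, and over the lengths of the three remaining pieces. By Lemma \ref{L4}(i), the moment is at most $Cn\cdot n^{3\delta}\ell^{-3\gamma}\le C'n^{1-3\gamma+15\delta}$.
\end{itemize}
Markov's inequality and (\ref{choice}) now give, for $u\le n^{3/2}$,
\[
\PP(n^{3/2}Z''>u/2)\le Cu^{-\gamma}n^{1-3\gamma/2+15\delta}\le Cu^{-\kappa}.
\]
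This completes the proof of Theorems \ref{T1} and \ref{T2}.

\section{Critical temperature at weak coupling}\label{weak}

\begin{theorem}\label{T3}
If $q_0/\Delta$ is small enough, then $T_c>0.765\,\Delta^2/q_0$. In particular, $K_c\ge0.765$.
\end{theorem}

By the universality theorem of \cite{CG}, the same constant $K_c$ governs the usual simple random walk copolymer, for instance with binary charges.

Fix $\mu=0.765$. Then $b=2q_0/(\mu\Delta)$ is small. By Lemma \ref{L2}(iii), it suffices to find one $n$ with $a_n(2/3)>1$.

\subsection{A convexity inequality}

For a functional $W$ of the path and $y\in\mathbb R^n$, let
\[
G(y,W)=\ln\mathbf E\big[e^{\sum_jy_j\chi_j+W};S_{2n}=0\big],\qquad
\Phi_\gamma(s,W)=\frac1\gamma\ln\E\, e^{\gamma G(sg,W)} .
\]

\begin{lemma}\label{L6}
For $s,\gamma>0$, the quantity $\Phi_\gamma(s,W)$ is jointly convex in the variables $s$, $\tau=\gamma s^2$ and $W$.
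\end{lemma}

\begin{proof}
We follow Chen's proof of convexity in $\gamma$ alone \cite{Chen}. The Bou\'e--Dupuis formula (\cite{BD}; Lemma 1 of \cite{Chen}) states that, for Lipschitz $F$ on $\mathbb R^n$,
\[
\frac1\gamma\ln\E e^{\gamma F(g)}=\sup_v\,\E\Big[F\Big(B_1+\gamma\int_0^1v\Big)-\frac\gamma2\int_0^1|v|^2\Big].
\]
Here $B$ is a standard Brownian motion in $\mathbb R^n$, and $v$ runs over the progressively measurable square-integrable processes. Replacing $v$ by $sv$ gives
\[
\Phi_\gamma(s,W)=\sup_v\,\E\Big[G\Big(sB_1+\tau\int_0^1v,\;W\Big)-\frac\tau2\int_0^1|v|^2\Big].
\]
The function $G$ is jointly convex, so this is a supremum of convex functions of $(s,\tau,W)$.
\end{proof}

Let $\lambda=(3+\sqrt5)/8$, which is a root of $16\lambda^2-12\lambda+1$. Put $\epsilon^2=\lambda^2b^2/2$ and $N=\sum_j\chi_j$. For a bounded function $U$, chosen below, consider two sets of parameters:
\begin{align*}
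\gamma&=2/3,& s&=b,& W&=-\mu b^2N/2;\\
\gamma&=2,& s&=\lambda b,& W&=-\lambda^2b^2N+\epsilon^2\textstyle\sum_jU(\epsilon S_{2j-1}).
\end{align*}
The first set describes our model. Average $(s,\tau,W)$ with weights $3/5$ and $2/5$. The result has $s=(3+2\lambda)b/5$ and $\tau=(2+4\lambda^2)b^2/5$. By the choice of $\lambda$ we have $\tau=s^2$, that is, $\gamma=1$.

The Gaussian averages for $\gamma=1$ and $\gamma=2$ are explicit, and Lemma \ref{L6} becomes
\begin{equation}\label{three}
\tfrac9{10}\ln a_n(2/3)\ \ge\ \ln A_n-\tfrac15\ln A_n',
\end{equation}
with
\begin{align*}
A_n&=\mathbf E\Big[\exp\Big(-\epsilon^2\sum_{j\le n}\big[h\chi_j-\tfrac25U(\epsilon S_{2j-1})\big]\Big);S_{2n}=0\Big],\\
A_n'&=\mathbf E^{\otimes2}\Big[\exp\Big(-\epsilon^2\sum_{j\le n}\big[\one\{\chi_j\ne\chi_j'\}-U(\epsilon S_{2j-1})-U(\epsilon S'_{2j-1})\big]\Big);S_{2n}=S'_{2n}=0\Big].
\end{align*}
Here
\[
h=\frac{3(\mu-2/3)}{5\lambda^2}=0.1377\ldots<0.138 .
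\]
No disorder is left on the right of (\ref{three}). We need a potential $U$ such that $\frac25U$ binds the single chain in $A_n$, while $U$ fails to bind the pair in $A'_n$.

\subsection{Choice of the potential}

Write $Q_V(F)=\int(F'^2+VF^2)$ for $F\in H^1(\mathbb R)$. The following is proved in Appendix \ref{appA}.

\begin{lemma}\label{L7}
There is a bounded step function $U$ with the following properties.

(i) For $V^{(0)}=0.138\,\one\{x<0\}-\frac25U$, one has $Q_{V^{(0)}}(F)<0$ for some smooth $F\ge0$ of compact support.

(ii) There are intervals $I_1,\dots,I_4$ partitioning $\mathbb R$, and bounded step functions $V^{(1)},\dots,V^{(4)}$ with $Q_{V^{(j)}}\ge0$, such that for nonzero $x\in I_i$ and $y\in I_j$,
\begin{equation}\label{split}
\one\{xy<0\}-U(x)-U(y)=V^{(j)}(x)+V^{(i)}(y).
\end{equation}
\end{lemma}

\subsection{Proof of Theorem \ref{T3}}

In this subsection $c$ and $C$ do not depend on $\epsilon$. Let $1-H$ be the two-step transition operator of the walk on the odd integers. Then $0\le H\le1$ and
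\[
\langle\psi,H\psi\rangle=\tfrac14\sum_x(\psi(x+2)-\psi(x))^2 .
\]

\emph{One chain.} Let $D$ be multiplication by $e^{-\epsilon^2V^{(0)}(\epsilon x)}$, and let $\mathcal M=D^{1/2}(1-H)D^{1/2}$. Then $A_n\ge\langle\phi,\mathcal M^{n-1}\phi\rangle$, where $\phi$ is $D^{1/2}$ applied to the law of $S_1$.

Take $\psi=D^{-1/2}F(\epsilon\,\cdot)$, with $F$ from Lemma \ref{L7}(i). As $\epsilon\to0$,
\[
\frac{\langle\psi,\mathcal M\psi\rangle}{\langle\psi,\psi\rangle}=1-\epsilon^2\frac{Q_{V^{(0)}}(F)}{\int F^2}+o(\epsilon^2).
\]
The operator $\mathcal M$ is positive semidefinite with nonnegative entries, and $\psi$ is bounded pointwise by a multiple of $\mathcal M^k\phi$ for some $k$. Jensen's inequality for the spectral measure of $\psi$ therefore gives, for small $\epsilon$,
\begin{equation}\label{one}
\liminf_n n^{-1}\ln A_n\ge c\,\epsilon^2 .
\end{equation}

\emph{Two chains.} Let $V$ be one of $V^{(1)},\dots,V^{(4)}$. Given a finitely supported $\psi$, let $F$ be the piecewise linear function with $F(\epsilon x)=\psi(x)$ for odd $x$. Then
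\[
\langle\psi,H\psi\rangle=\frac\epsilon2\int F'^2,\qquad \int F^2\le2\epsilon\langle\psi,\psi\rangle .
\]
The total variation of $VF^2$ is at most $C\int(F^2+F'^2)$. So the Riemann sum $2\epsilon\sum_xV(\epsilon x)\psi(x)^2$ differs from $\int VF^2$ by at most $C\epsilon\int(F^2+F'^2)$. Since $Q_V\ge0$ and $V$ is bounded, it follows that
\[
H+\epsilon^2V(\epsilon\,\cdot)\ge-C\epsilon^3 .
\]

Let $H$ and $H'$ act on the first and second chain. Let $\mathcal V$ be the left side of (\ref{split}) evaluated at $(\epsilon x,\epsilon y)$. Applying the last inequality in each variable, with the other one fixed, gives $H+H'+\epsilon^2\mathcal V\ge-C\epsilon^3$. Hence
\[
e^{-\epsilon^2\mathcal V}\le(1+C\epsilon^3)(1+H+H').
\]
The operators $H$ and $H'$ commute, so also
\[
0\le(1-H)(1-H')\le(1+H+H')^{-1}.
\]
Together these show that the transfer operator $e^{-\epsilon^2\mathcal V/2}(1-H)(1-H')e^{-\epsilon^2\mathcal V/2}$ has norm at most $1+C\epsilon^3$. Thus
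\begin{equation}\label{two}
\limsup_n n^{-1}\ln A_n'\le C\epsilon^3 .
\end{equation}

For small $\epsilon$, the bounds (\ref{three}), (\ref{one}) and (\ref{two}) show that $a_n(2/3)$ grows exponentially. This proves Theorem \ref{T3}.

\section{Conclusion}

The pseudo-critical temperatures of the selective interface model have an exponential tail on the cold side and a power-law tail on the hot side. The exponent of the power law varies with the temperature and takes the universal value $1$ at $T_c$. The hot tail is produced by rare stretches at the two ends of the chain, joined by one loop in the favorable solvent. At weak coupling, the critical temperature now satisfies $0.765\le K_c<1$.

We have not determined the typical shift and width of $T_c(i,L)$, for which the infinite-order scenario of \cite{DR} suggests logarithmic laws. The exponent $\kappa(T)$ is not known in closed form between $T_c$ and $T_a$, and our bound on $K_c$ remains below the numerical estimates.

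\appendix

\section{Proof of Lemma \ref{L7}}\label{appA}

Take $I_1=(-\infty,-2)$, $I_2=[-2,0)$, $I_3=[0,5/2)$ and $I_4=[5/2,\infty)$. Let $d_\eta=\eta^{-1}\one_{[0,\eta)}$, with $\eta>0$ small.

Let $U$ be the step function with values $(-0.08,\,0.2,\,0.1,\,0)$ on these four intervals, plus $0.47\,d_\eta$. For $j=1,\dots,4$, let $V^{(j)}$ have the values $V_1,\dots,V_4$ in row $j$ of the table, minus $0.47\,d_\eta$. The function $V^{(0)}$ is then given by row $0$, minus $0.188\,d_\eta$.

\begin{center}
\begin{tabular}{c|rrrr|rr|rr|r}
$j$&$V_1$&$V_2$&$V_3$&$V_4$&$t_-$&$t_+$&$y_-$&$y_+$&$y_-+y_+$\\ \hline
1&$0.08$&$-0.30$&$0.77$&$0.05$&$3.5471$&$1.1116$&$-0.3900$&$0.8646$&$0.4746$\\
2&$0.18$&$-0.20$&$0.33$&$0.02$&$2.7858$&$1.5544$&$-0.0609$&$0.5364$&$0.4755$\\
3&$0.21$&$0.37$&$-0.10$&$0.021$&$1.3787$&$3.1952$&$0.5934$&$-0.1193$&$0.4741$\\
4&$1.03$&$0.78$&$-0.121$&$0$&$1.0680$&$3.4050$&$0.8868$&$-0.4120$&$0.4748$\\ \hline
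0&$0.17$&$0.058$&$-0.04$&$0$&$1.8585$&$2.7315$&$0.2945$&$-0.1093$&$0.1852$
\end{tabular}
\end{center}

The identity (\ref{split}) is checked by addition. For instance, for $(i,j)=(2,3)$ it reads $1-0.2-0.1=0.37+0.33$.

Consider a row first without its $d_\eta$ term. On each half-line, solve $\varphi''=V\varphi$ with $\varphi$ proportional to $e^{-\sqrt V|x|}$ on the outer interval and $\varphi(0)=1$. Define
\[
t(V,l)=\frac{\tanh(l\sqrt V)}{\sqrt V}\quad(V>0),\qquad
t(V,l)=\frac{\tan(l\sqrt{-V})}{\sqrt{-V}}\quad(V<0),
\]
and put $t_-=t(V_2,2)$ and $t_+=t(V_3,5/2)$. Every argument of a tangent in the table is below $1.1<\pi/2$, so $\varphi$ is positive. Its slopes at the origin are
\[
y_-=\varphi'(0^-)=\frac{\sqrt{V_1}+V_2t_-}{1+t_-\sqrt{V_1}},\qquad
y_+=-\varphi'(0^+)=\frac{\sqrt{V_4}+V_3t_+}{1+t_+\sqrt{V_4}} .
\]
The table lists these numbers to four decimals. For compactly supported $F$, integration by parts gives
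\[
Q_V(F)=(y_-+y_+)F(0)^2+\int\varphi^2\big((F/\varphi)'\big)^2 .
\]
So $Q_V\ge0$ if $y_-+y_+\ge0$. If $y_-+y_+<0$, then a slow cutoff of $\varphi$, suitably smoothed, makes $Q_V$ negative.

Subtracting $u\,d_\eta$ from $V$ leaves $\varphi$ positive for small $\eta$, and replaces $y_+$ by $y_+-u+O(\eta)$. The last column exceeds $0.47$ in rows $1$ to $4$, and is below $0.188$ in row $0$. Both parts of the lemma therefore hold for small $\eta$.

\section{Comparison with the previous bound}\label{appB}

Corollary 1.5 of \cite{BdHO} gives $K_c\ge\mu_*$. In our variables, $\mu_*$ is the zero of the decreasing function
\[
J(\mu)=\int_0^\infty\frac{dt}{t^{3/2}}\Big[\E\Big(\frac{1+e^{X}}2\Big)^{2/3}-1\Big],
\]
where $X$ is Gaussian with mean $-\mu t/2$ and variance $t$.

With $z=\cosh(X/6)\ge1$, the quantity averaged is $e^{X/3}(4z^3-3z)^{2/3}$. The binomial series in $z^{-2}$ shows that the second derivative of $(4z^3-3z)^{2/3}$ is at most $2\cdot4^{2/3}<5.04$. So this function is at most $1+6(z-1)+2.52(z-1)^2$, and
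\[
\Big(\frac{1+e^X}2\Big)^{2/3}\le0.63\,(1+e^{2X/3})+0.48\,(e^{X/6}+e^{X/2})-1.22\,e^{X/3}.
\]
The coefficients sum to $1$, and
\[
\int_0^\infty t^{-3/2}(\E e^{aX}-1)\,dt=-\sqrt{2\pi a(\mu-a)}\qquad(0\le a\le\mu).
\]
At $\mu=0.74$ this gives $J\le-\sqrt{2\pi}\,(0.139+0.314-0.450)<0$. Hence $\mu_*<0.74$.

\end{document}
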